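\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\INR}{\mathrm{INR}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{Approximate Capacity of the Symmetric Gaussian $K$ User Interference Channel Without an Outage Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an explicit approximation to the capacity of the real symmetric Gaussian $K$ user interference channel that includes the gains at and near rational numbers. It covers moderately weak, strong and very strong interference, uniformly in the gain, the signal-to-noise ratio and the number of users. The formula is a smooth term minus an arithmetic loss $\Delta$, determined by one rational approximation $p/q$ of the gain. It is always achievable to within one bit per user. For every $\epsilon>0$ and all but finitely many triples $(K,p,q)$, capacity exceeds it by at most $1+\epsilon(\Delta+\log K)$ bits per user. For the remaining triples, the loss is determined up to multiplicative and additive constants. We obtain the sharp asymptotic degrees of freedom at rational gains, and the generalized degrees of freedom when the number of users grows as a power of the signal-to-noise ratio. The codes are projections of lattice codes whose dimension exceeds the block length. The converse rests on an asymptotically sharp entropy inequality comparing dilation with summation.
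\end{abstract}

\section{Introduction}
Etkin, Tse and Wang determined the capacity of the two user Gaussian interference channel to within one bit \cite{ETW}. Jafar and Vishwanath showed that their generalized degrees of freedom (GDOF) curve persists for $K$ symmetric users, apart from a singularity where signal and interference are equally strong, and proposed seeking capacity approximations for more users \cite{JV}. The main obstacle has turned out to be arithmetic. The symmetric channel has $K/2$ degrees of freedom at irrational gains and strictly fewer at rational gains \cite{EO,MGMK,WSV}. The known bounds on the deficit differ even in their leading constants. At finite signal-to-noise ratio, lattice codes are optimal under very strong interference \cite{SJVJ}, and Ordentlich, Erez and Nazer approximated the capacity outside an \emph{outage set} of gains that lie too close to rational numbers \cite{OEN}. Inside that set their rate drops sharply, while genie-aided outerbounds such as those of \cite{Nam} do not follow the drops. This leaves open how much is really lost near a rational gain, over what range of gains, and how the loss depends on $K$.

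We answer these questions with a single formula. The achievable scheme combines the rate splitting of \cite{ETW} and the lattice alignment of \cite{OEN} with Meyer's cut-and-project construction \cite{Meyer}. As in \cite{JV,MGMK}, one channel use carries more than one lattice dimension. Here the number of extra dimensions per channel use is an arbitrary nonnegative real. The converse shows that no code uses such dimensions substantially better. Entropy inequalities for sums of dilates, with nonsharp constants, appear in \cite{WSV,MK}. Our proof uses Bukh's binary expansion idea \cite{Bukh}, and the multidistance, fibring and penalized minimization arguments of Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2}.

\section{The Symmetric Gaussian Interference Channel}
There are $K\geq3$ users with independent messages, and receiver $k$ observes
\[
Y^{[k]}=X^{[k]}+g\sum_{j\neq k}X^{[j]}+Z^{[k]}.
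\]
The gain $g\neq0$ is a real constant known to all nodes. The noise is white standard Gaussian, and each input has average power at most $\SNR$. We write $\INR=g^2\SNR=\SNR^\alpha$, and let $C$ be the sum capacity divided by $K$. Logarithms are binary. Set
\[
m=K-1,\qquad \ell=\log m,\qquad \tau=1+\frac1{mg^2},\qquad U=\frac14\log\INR .
\]
Throughout we assume
\begin{equation}\label{regime}
\INR\geq\tau^2 .
\end{equation}
If (\ref{regime}) fails, then $\INR<4$ or $\alpha<2/3$. In those cases $C$ is already known to within $O(\log K)$ bits for all gains, by treating interference as noise or by \cite{OEN}.

For integers $(p,q)\neq(0,0)$ define
\[
\eta(p,q)=\frac12\log\Big(p^2+\frac{q^2}m\Big),\qquad
\lambda(p,q)=\frac12\log\Big(p^2+\frac{q^2}m+\frac{\SNR}\tau(p-gq)^2\Big).
\]
The first quantity is a logarithmic height of $p/q$. The second also accounts for the distance from $p/q$ to $g$; similar quadratic forms govern the rates in \cite{OEN}. Call a coprime pair with $p\geq1$ that minimizes $\lambda$ the \emph{critical pair}, breaking ties arbitrarily. With $\eta,\lambda$ evaluated at this pair, put
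\begin{equation}\label{formula}
\Delta=\frac{\ell}{\ell+4\eta}\,(U-\lambda)^+,\qquad
F=\frac12\log\tau+\frac14\log\INR-\Delta .
\end{equation}

We record two elementary facts. The quadratic form $4^\lambda$ has determinant $\INR+1/m$. Hence any two linearly independent integer pairs satisfy
\begin{equation}\label{two}
\lambda(p,q)+\lambda(p',q')\geq2U .
\end{equation}
For a reduced basis of $\mathbb Z^2$, the same sum is at most $\frac12\log(\frac43(\INR+1/m))\leq2U+\frac12$. Since (\ref{regime}) gives $\lambda(0,1)\geq U$, the critical pair satisfies
\begin{equation}\label{short}
\lambda\leq U+\tfrac12 .
\end{equation}

\section{Approximate Capacity and Degrees of Freedom}
\begin{theorem}\label{main}
Assume (\ref{regime}) and let $(p,q)$ be the critical pair.
\begin{enumerate}
\item[(a)] $C\geq F-1$.
\item[(b)] For every $\epsilon>0$ there is a finite set of triples, depending only on $\epsilon$, such that whenever $(K,p,q)$ lies outside it,
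\[
C\leq F+1+\epsilon(\Delta+\ell).
\]
\item[(c)] For every triple $(K,p,q)$ there are $c_0,c_1>0$, depending only on that triple, such that
\[
C\leq\tfrac12\log\tau+\tfrac14\log\INR-c_0\Delta+c_1 .
\]
\end{enumerate}
\end{theorem}

For a fixed gain let $d_K(g)=\limsup_{\SNR\to\infty}C/(\frac12\log\SNR)$.

\begin{corollary}\label{dof}
Let $g=p/q$ in lowest terms, with $p\geq1$. As $K+p+|q|\to\infty$ in any manner,
\begin{equation}\label{deficit}
\frac12-d_K(p/q)=(1-o(1))\,\frac{\log(K-1)}{2\log(K-1)+4\log\big(p^2+\frac{q^2}{K-1}\big)} .
\end{equation}
Moreover, for fixed $p/q$ we have $d_K(p/q)\log K\to2\log p$ as $K\to\infty$.
\end{corollary}

For example, three users with a large integer gain $p$ have $\frac32-\frac{3+o(1)}{8\log p}$ degrees of freedom in total.

{\it Remark 1:} Fix $K$ and $\alpha\in(2/3,2)$ with $\alpha\neq1$, and let $\SNR$ grow. If $\Delta>0$, then $p\geq|g|-1$ when $\alpha>1$, and $|q|\geq1/|g|-1$ when $\alpha<1$. Thus $\eta\geq\frac12|\alpha-1|\log\SNR-O(1)$ and
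\[
\Delta\leq\frac{\alpha\ell}{8|\alpha-1|}+o(1).
\]
The GDOF curve of \cite{JV} is therefore attained within a bounded gap, with no exceptional gains. For fixed $K$, the unbounded losses in this range of $\alpha$ all belong to the singularity at $\alpha=1$.

{\it Remark 2:} If $K=\SNR^{\kappa+o(1)}$ with $\kappa>0$ and $\alpha$ is bounded, then $C=F+o(\log\SNR)$ along \emph{every} sequence of gains satisfying (\ref{regime}). The arithmetic loss now appears in the GDOF itself. For $1<\alpha<2$, gains with $\Delta=0$ give $\alpha/2$ per user, whereas integer gains, such as those used in \cite{JV}, give exactly
\[
\frac\alpha2-\frac{(2-\alpha)\kappa}{2(\kappa+2\alpha-2)} .
\]

\subsection{Proof of Outerbound}
Let $X^{[1]},\ldots,X^{[K]}$ be independent $\mathbb Z^n$-valued random variables of finite entropy, and let $S^{[k]}=\sum_{j\neq k}X^{[j]}$. For coprime $p\geq1$ and $q$, define the nonnegative quantities
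\begin{equation}\label{phi}
\Phi=\frac1K\sum_k\big[H(S^{[k]})-H(X^{[k]})\big],\qquad
\iota=\frac1K\sum_k\big[H(qX^{[k]}+pS^{[k]})-H(S^{[k]})\big].
\end{equation}
Here $\Phi$ measures how much the interference expands under addition, and $\iota$ is the rate of the noiseless channel with gain $p/q$. Let $\gamma=\gamma(K,p,q)$ be the least nonnegative constant such that $\iota\leq\gamma\Phi$ for all $n$ and all such variables. The following lemma is proved in Section \ref{sec:dil}.

\begin{lemma}\label{dil}
\begin{enumerate}
\item[(a)] $\gamma$ is finite for every triple.
\item[(b)] For every $\epsilon>0$, all but finitely many triples satisfy $\gamma\leq(2\eta+\epsilon(\eta+\ell))/\ell$.
\item[(c)] For fixed $(p,q)$ and $K\to\infty$, we have $\gamma\leq(2\log p+o(1))/\ell$.
\end{enumerate}
\end{lemma}

We also use a theorem of Makkuva and Wu \cite[Theorem 1]{MW}. Let $L_i$ be integer linear forms, each with relatively prime coefficients, and let $\sum_ic_i=0$. If $\sum_ic_iH(L_i)\leq0$ for all independent $\mathbb Z^n$-valued arguments, then the same inequality holds for the differential entropies of independent $\mathbb R^n$-valued arguments. All entropies are assumed finite. Consequently $\iota\leq\gamma\Phi$ also holds with differential entropies in (\ref{phi}).

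Rescale the inputs by $g$ and put $\beta=1/g$. The channel becomes
\begin{equation}\label{norm}
Y=\beta X+S+Z ,
\end{equation}
where each input has power at most $\INR$ and $S$ is the sum of the $m$ interfering inputs. Note that $m\tau=m+\beta^2$.

Take a code of length $n$. We suppress the user index and average all information quantities over it. Let $Z_t$ be independent white Gaussian noise of variance $t$. Let $h$ denote differential entropy divided by $n$, minus $\frac12\log2\pi e$, so that $h(Z_t)=\frac12\log t$. The quantity
\[
\psi_t(V)=\tfrac1nI(V;V+Z_t)=h(V+Z_t)-\tfrac12\log t
\]
is nonincreasing in $t$. By Fano's inequality it suffices to bound $R=\frac1nI(X;Y)$. Put
\[
x=\tfrac12\log\tau+U-R .
\]
Add independent noise of variance $1/m$ to each input, obtaining $\tilde X$ and $\tilde S$. Then $\tilde S$ has the law of $S+Z$, so $R=h(Y)-h(\tilde S)$. We apply $\iota\leq\gamma\Phi$ to
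\[
\Phi=h(\tilde S)-h(\tilde X),\qquad \iota=h(q\tilde X+p\tilde S)-h(\tilde S).
\]

\emph{A high rate forces small expansion.} Since $1/(m\tau)$ is at most both $1/\beta^2$ and $1/m$,
\[
R\leq\psi_{1/\beta^2}(X)\leq\psi_{1/(m\tau)}(X)\leq h(\tilde X)+\tfrac12\log(m\tau).
\]
The variance of $Y$ gives
\[
R+h(\tilde S)\leq\tfrac12\log(1+m\tau\,\INR)\leq\tfrac12\log(m\tau)+2U+\tfrac12 .
\]
Adding the two bounds,
\begin{equation}\label{ob1}
\Phi\leq\ell+2x+\tfrac12 .
\end{equation}

\emph{The channel is close to a rational channel.} Decompose $(\beta,\sqrt m)=t(q,p\sqrt m)+r$ with $r$ orthogonal to $(q,p\sqrt m)$. Then
\[
t^2\leq\tau4^{-\eta},\qquad |r|^2=(p\beta-q)^24^{-\eta}.
\]
Thus $Y=t(qX+pS)+B+Z$, where $B=r_1X+r_2S/\sqrt m$ has average variance at most $|r|^2\INR$. Increase the noise variance to $2\tau$ and split the noise into two independent halves. Data processing gives
\begin{align*}
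h(Y)&\leq\psi_\tau\big(t(qX+pS)\big)+\psi_\tau(B)+\tfrac12\log2\tau\\
&\leq\psi_{4^\eta}(qX+pS)+(\lambda-\eta)+\tfrac12\log2\tau .
\end{align*}
The noise in $q\tilde X+p\tilde S$ has variance $4^\eta$. Hence the first term on the last line equals $h(q\tilde X+p\tilde S)-\eta$. Subtracting $h(\tilde S)$, we obtain
\begin{equation}\label{ob2}
U-\lambda\leq x+\iota-2\eta+\tfrac12 .
\end{equation}

\emph{Combining the bounds.} Lemma \ref{dil}(b), (\ref{ob1}) and (\ref{ob2}) give
\[
U-\lambda\leq\Big(x+\frac12\Big)\frac{\ell+4\eta}\ell+\epsilon\,\frac{\eta+\ell}\ell\,\Phi .
\]
By (\ref{short}), it follows that $\Delta\leq x+1+\epsilon\Phi$. Now $R=F+\Delta-x$. If $x\geq\Delta$, then $R\leq F$. Otherwise (\ref{ob1}) and $\ell\geq1$ give $\Phi\leq2(\Delta+\ell)$, so $R\leq F+1+2\epsilon(\Delta+\ell)$. Halving $\epsilon$ proves Theorem \ref{main}(b).

For an arbitrary triple, (\ref{short}), (\ref{ob1}) and (\ref{ob2}) give $\Delta\leq(1+2\gamma)x+1+\gamma(\ell+\frac12)$. With Lemma \ref{dil}(a), this proves Theorem \ref{main}(c).

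To deduce Corollary \ref{dof}, fix $g=p/q$. At high $\SNR$ the critical pair is $(p,q)$ and $\lambda=\eta$. Parts (a) and (b) of the theorem then give (\ref{deficit}), and part (a) alone gives $d_K\geq2\eta/(\ell+4\eta)$. For fixed $K$, (\ref{ob1}) and (\ref{ob2}) imply $\Phi\leq2U+O(1)$ and $R\leq\gamma\Phi+O(1)$, so $d_K\leq\gamma$. The last assertion of the corollary follows from Lemma \ref{dil}(c).

\section{The Dilation Inequality}\label{sec:dil}
\subsection{Preliminary Setup}
All variables in this section are $\mathbb Z^n$-valued with finite entropy. For independent $V,W$ write
\[
A(V;W)=H(V+W)-H(W)=I(V;V+W).
\]
Multiplying both arguments by the same nonzero integer leaves $A$ unchanged. We use three rules:
\begin{align}
A(V;W+W')&\leq A(V;W),\label{r1}\\
A(V+V';W+W')&\leq A(V;W)+A(V';W'),\label{r2}\\
A(V;W)&\leq A(V;T)+A(T;W).\label{r3}
\end{align}
In each rule the variables are independent, except that $V$ and $V'$ may depend on each other. Rule (\ref{r1}) is data processing. For (\ref{r2}), bound the left side by $I(V,V';V+W,V'+W')$. For (\ref{r3}), use (\ref{r1}) to get $H(V+W)\leq H(V+T+W)\leq H(T+W)+A(V;T)$.

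\subsection{Many Users}
In this subsection the users are labeled by a uniformly random permutation. Every entropy is computed for a fixed labeling and then averaged. The symbol $X$ denotes one input, and $S_b$ denotes the sum of a block of $b$ inputs. Different blocks in an expression use disjoint sets of users. An independent \emph{copy} of a block uses the same users.

Put $\phi(b)=H(S_b)$. Then $\Phi=\phi(m)-\phi(1)$ and $\iota=A(qX;pS_m)$. The increment $\phi(b+1)-\phi(b)=A(X;S_b)$ is nonnegative and, by (\ref{r1}), nonincreasing. Let $K$ be large, and set
\[
L=\lceil\ell^3\rceil,\qquad \delta=4\Phi/L .
\]
The next lemma says that a multiple $cS_a$ is hidden by a sum of roughly $c^2a$ other inputs. This exponent $2$ is the source of the sharp constant.

\begin{lemma}\label{absorb}
If $c$ is an integer, $a\geq1$ and $c^2L^2a\leq b\leq K/3$, then $A(cS_a;S_b)\leq\delta$.
\end{lemma}
\begin{IEEEproof}
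The case $c=0$ is trivial. Let $c>0$ and assume only that $b\geq c^2La$. Then $S_b$ contains $c$ blocks of size $s=cLa$. By (\ref{r1}), (\ref{r2}) and the concavity of $\phi$,
\[
A(cS_a;S_b)\leq c\,[\phi(s+a)-\phi(s)]\leq\frac{ca\,\Phi}{s-1}\leq\frac\delta2 .
\]
For $c<0$, let $T$ be a further block of size $c^2La$. Since $cS_a+S_b=(T+S_b)-(|c|S_a+T)$, data processing and the chain rule give
\[
A(cS_a;S_b)\leq I(S_a;|c|S_a+T,\,T+S_b)\leq A(|c|S_a;T)+A(T;S_b).
\]
Each term is at most $\delta/2$ by the positive case.
\end{IEEEproof}

\begin{lemma}\label{many}
As $K\to\infty$, we have $\gamma\leq(2\eta+o(\eta+\ell))/\ell$, uniformly in $(p,q)$.
\end{lemma}
\begin{IEEEproof}
Let $J=\lceil\sqrt\ell\rceil$ and $b_j=(\lceil\ell\rceil L^2)^j$ for $0\leq j\leq J$. Then $\log b_J=o(\ell)$. Let $k_0$ be the largest integer with
\[
m':=k_04^{k_0}L^2b_J\leq m/3 .
\]
Thus $k_0\leq\ell/2$ and $k_0=(1-o(1))\ell/2$. For independent copies $T_0,T_1,\ldots$ of $S_{b_j}$, define
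\[
W_{j,k}=\sum_{i<k}2^iT_i,\qquad w_j(k)=H(W_{j,k}).
\]
For a further copy $T$, we have $w_j(k+1)-w_j(k)=A(T;2W_{j,k})$. So $w_j$ is nondecreasing, and it is concave by (\ref{r1}).

Split $S_{m'}$ into $k_0$ equal blocks. Lemma \ref{absorb} and (\ref{r2}) give
\begin{equation}\label{inside}
A(W_{j,k_0};S_{m'})\leq k_0\delta .
\end{equation}
Hence $\phi(1)\leq w_j(1)\leq w_j(k_0)\leq\phi(1)+\Phi'$ for every $j$, where $\Phi'=\Phi+k_0\delta=(1+o(1))\Phi$. By telescoping, some $j<J$ has $w_{j+1}(k_0)-w_j(k_0)\leq\Phi'/J$. For this $j$ and every $k\geq k_0$, concavity gives
\begin{equation}\label{extend}
w_{j+1}(k)-w_j(k_0)\leq\frac{\Phi'}J+\frac{k-k_0}{k_0-1}\,\Phi' .
\end{equation}

Take $k=\lceil\eta+\ell/2\rceil+1$, so that $p2^{k_0}<2^k$ and $|q|<2^k$. Expanding $p$ and $|q|$ in binary, write
\[
V:=qX+pW_{j,k_0}=\sum_{i<k}2^iV_i ,
\]
where each $V_i$ is a sum of at most $k_0+1$ terms from $\pm X,T_0,\ldots,T_{k_0-1}$. Since $b_{j+1}\geq(k_0+1)L^2b_j$, Lemma \ref{absorb} and rules (\ref{r1}), (\ref{r2}) give $A(V_i;S_{b_{j+1}})\leq(k_0+1)\delta$. Applying (\ref{r2}) over the $k$ binary positions,
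\[
H(V)\leq H(V+W_{j+1,k})\leq w_{j+1}(k)+k(k_0+1)\delta .
\]
Finally, (\ref{r1}), (\ref{r3}) and (\ref{inside}) give
\begin{align*}
\iota\leq A(qX;pS_{m'})&\leq A(qX;pW_{j,k_0})+k_0\delta\\
&\leq w_{j+1}(k)-w_j(k_0)+O(k\Phi/\ell^2).
\end{align*}
Substituting (\ref{extend}) and $k-k_0=\eta+o(\ell)$ proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{dil}(c)]
If $p=1$, Lemma \ref{absorb} gives $\iota\leq\delta$ for large $K$. Let $p\geq2$, so that $q\neq0$. Take the largest $k$ with $m':=(k+1)q^2p^{2k}L^2\leq m/3$. Then $k=(1-o(1))\ell/(2\log p)$.

For inputs $X_0,\ldots,X_k$ of distinct users, set $V_k=X_k$ and $V_i=qX_i+pV_{i+1}$. Each $V_i$ has at most $k+1$ terms, with coefficients at most $|q|p^k$ in absolute value. Hence $A(V_i;S_{m'})\leq(k+1)\delta$. For each $i<k$, rules (\ref{r1}) and (\ref{r3}) give
\[
\iota\leq A(qX_i;pV_{i+1})+A(V_{i+1};S_{m'})\leq H(V_i)-H(V_{i+1})+(k+1)\delta .
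\]
Sum over $i$ and use $H(V_0)\leq\phi(m)+(k+1)\delta$. This gives $k\iota\leq\Phi+(k+1)^2\delta=(1+o(1))\Phi$.
\end{IEEEproof}

\subsection{A Fixed Number of Users}
Now fix $K$. We construct a variable, near the given inputs, whose repeated sums grow slowly. Lemma \ref{many} can then be applied to copies of that variable.

The Ruzsa distance is
\[
\dist(V,W)=H(V-W)-\tfrac12H(V)-\tfrac12H(W),
\]
evaluated on independent copies. It is nonnegative and symmetric, and obeys the triangle inequality. It also satisfies $|H(V)-H(W)|\leq2\,\dist(V,W)$ and $\dist(V,-W)\leq3\,\dist(V,W)$ \cite{Tao}.

Call two variables \emph{close} if their distance is $O(\Phi)$. By (\ref{r1}), independent variables satisfy $H(V_0-\sum_iV_i)-H(V_0)\leq\sum_iA(-V_i;V_0)$. So a sum of boundedly many independent copies of mutually close variables is close to each of them.

For an $m$-tuple $\mathbf V$ of independent variables, the multidistance \cite{GGMT2} is
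\[
D[\mathbf V]=H\Big(\sum_iV_i\Big)-\frac1m\sum_iH(V_i).
\]
It is the average of the nonnegative numbers $H(\sum_jV_j)-H(V_i)$. Therefore $\dist(V_i,-V_j)\leq mD[\mathbf V]$ for $i\neq j$. If $D[\mathbf V]=O(\Phi)$, all entries are thus close to one another and to themselves.

The $K$ tuples $(X^{[j]})_{j\neq k}$ have average multidistance $\Phi$. As $K\geq3$, every pair of users occurs in one of them. Hence all the $X^{[k]}$ and $S^{[k]}$ are close to $X^{[1]}$.

\begin{IEEEproof}[Proof of Lemma \ref{dil}(a)]
If $q=0$, then $\iota=0$. Otherwise let the implied constants depend on $(K,p,q)$. Put $X=X^{[1]}$, and let $X_1,\ldots,X_r$ be independent copies of $X$. Rule (\ref{r2}) gives
\[
A(rX;X_1+\cdots+X_r)\leq rA(X;X_1).
\]
Since $H(rX)=H(X)$, it follows that $rX$ is close to $X$ for $r=p$ and $r=|q|$. Thus $qX^{[k]}$ is close to $-pS^{[k]}$ for every $k$, and $\iota=O(\Phi)$.
\end{IEEEproof}

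\begin{IEEEproof}[Proof of Lemma \ref{dil}(b)]
By Lemma \ref{many}, it suffices to treat each fixed $K$ as $\eta\to\infty$. We may assume $q\neq0$ and, by part (a), $\Phi>0$. Choose $M=m^t$ so large that Lemma \ref{many} holds for $M+1$ users with error factor $\epsilon$. From here on, implied constants depend only on $K$, $\epsilon$ and $t$.

For $0<\zeta\leq1$, consider the functional
\[
D[\mathbf V]+\zeta\sum_i\dist(V_i,X^{[1]})
\]
on all $m$-tuples of independent variables. Choose $\mathbf V$ within $\zeta\Phi$ of its infimum. Comparison with a tuple $(X^{[j]})_{j\neq k}$ of multidistance at most $\Phi$ shows that
\begin{equation}\label{minimizer}
D[\mathbf V]\leq\Phi+O(\zeta\Phi),\qquad \dist(V_i,X^{[1]})=O(\Phi/\zeta).
\end{equation}

Let $\mathbf V'$ be a coordinatewise sum of fewer than $M$ independent copies of $\mathbf V$, each with its entries permuted arbitrarily. Let $\mathbf V''$ be one more such copy. All entries of $\mathbf V'$ and $\mathbf V''$ are close to all entries of $\mathbf V$.

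Given $\mathbf V'+\mathbf V''$, the entries of $\mathbf V'$ remain independent. Denote this conditioned tuple by $\mathbf G$, and let $\E$ average over the conditioning. The chain rule gives
\begin{align*}
H(V_i')+H(V_i'')&=H(V_i'+V_i'')+\E H(G_i),\\
H\Big(\sum_iV_i'\Big)+H\Big(\sum_iV_i''\Big)&\geq H\Big(\sum_i(V_i'+V_i'')\Big)+\E H\Big(\sum_iG_i\Big).
\end{align*}
Consequently
\begin{equation}\label{fibre}
D[\mathbf V'+\mathbf V'']\leq D[\mathbf V']+D[\mathbf V]-\E D[\mathbf G].
\end{equation}
Since conditioning reduces entropy,
\[
\E\,\dist(G_i,X^{[1]})\leq\dist(V_i',X^{[1]})+\tfrac12A(V_i';V_i'')\leq\dist(V_i,X^{[1]})+O(\Phi).
\]
The choice of $\mathbf V$ therefore forces $\E D[\mathbf G]\geq D[\mathbf V]-O(\zeta\Phi)$. By (\ref{fibre}) and induction, every sum of at most $M$ permuted copies of $\mathbf V$ has multidistance at most $\Phi+O(\zeta\Phi)$.

Let $B=\sum_iV_i$, and let $B_r$ be a sum of $r$ independent copies of $B$. For $0\leq j<t$, add $m^j$ copies of each of the $m$ cyclic shifts of $\mathbf V$. Every entry of the result has the law of $B_{m^j}$, so its multidistance is $H(B_{m^{j+1}})-H(B_{m^j})$. Summing over $j$,
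\[
H(B_M)-H(B)\leq t\,(1+O(\zeta))\,\Phi .
\]
Apply Lemma \ref{many} to $M+1$ independent copies of $B$. Replacing $m$ by $M$ does not increase $\eta$, and $\log M=t\ell$. Hence
\[
A(qB;pB_M)\leq\frac{(2+\epsilon)\eta+\epsilon t\ell}\ell\,(1+O(\zeta))\,\Phi .
\]

It remains to return to the original inputs. By (\ref{minimizer}), the variables $X^{[k]},S^{[k]},B,B_M$ are within distance $O(\Phi/\zeta)$ of one another. In general, $A(qV;pW)$ differs from $\dist(qV,-pW)$ by at most $\dist(V,W)$. The triangle inequality and invariance under a common dilation now give
\[
\iota\leq A(qB;pB_M)+O(\Phi/\zeta),
\]
with a constant independent of $p$ and $q$. Taking $\zeta$ small and then $\eta$ large, we obtain $\iota\leq(2+3\epsilon)\eta\Phi/\ell$. Since $\epsilon$ is arbitrary, part (b) follows.
\end{IEEEproof}

\section{Achievability}
\subsection{Preliminary Setup}
We prove Theorem \ref{main}(a), using the normalization (\ref{norm}). Each channel use will carry $1+\theta$ lattice dimensions, where
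\[
\theta=4\Delta/\ell .
\]
The extra dimensions raise the rate at which the critical pair causes confusion from $\lambda$ to $\lambda+\theta\eta$. They also enlarge the interference, which lowers the other constraint from $U$ to $U-\theta\ell/4$. Our choice of $\theta$ balances these effects.

\begin{lemma}\label{pairs}
Every coprime pair $(a,b)$ satisfies $\lambda(a,b)+\theta\eta(a,b)\geq U-\Delta$.
\end{lemma}
\begin{IEEEproof}
If $\Delta=0$, then $\theta=0$ and every pair has $\lambda\geq U$; for $(0,\pm1)$ this is (\ref{regime}). Let $\Delta>0$. Equality holds at the critical pair and its negative, by (\ref{formula}). Any other coprime pair has $\lambda(a,b)\geq U+\Delta$ by (\ref{two}). Also $\eta(a,b)\geq-\ell/2$, so $\theta\eta(a,b)\geq-2\Delta$.
\end{IEEEproof}

We use the mean value theorems of Siegel and Rogers \cite{Siegel,Rogers}. Let $\Lambda$ be a Haar random lattice of covolume $v$ in $\mathbb R^N$, with $N\geq3$. For nonnegative measurable functions $f_1,f_2$,
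\begin{equation}\label{mean}
\E\sum_{y\in\Lambda\setminus\{0\}}f_1(y)=\frac1v\int f_1,\qquad
\E\sum_{\substack{u,w\in\Lambda\\ \text{linearly independent}}}f_2(u,w)=\frac1{v^2}\iint f_2 .
\end{equation}
Averaging over lattices and Gaussian shaping are standard in coding; see \cite{Loeliger,LB}. For $n\geq3$ set
\[
n'=\lceil\theta n\rceil,\qquad N=n+n',\qquad P_c=\INR-\frac1m,\qquad \mu=\frac{P_c\,\tau}{\INR\,(\tau+1)}<1 ,
\]
and choose the covolume
\[
v=(2\pi e)^{N/2}(P_c/\mu)^{n/2}\,2^{-n(U-\Delta)} .
\]

\subsection{Transmit Scheme}
Independently of $\Lambda$ and of the other users, user $j$ draws three independent white Gaussian vectors:
\begin{itemize}
\item a common part $X_c^{[j]}\in\mathbb R^n$ of variance $P_c$;
\item an auxiliary part $X_*^{[j]}\in\mathbb R^{n'}$ of variance $1$;
\item a private part $X_p^{[j]}\in\mathbb R^n$ of variance $1/m$.
\end{itemize}
The input is $X^{[j]}=X_c^{[j]}+X_p^{[j]}$, which has power $\INR$. The auxiliary part is not transmitted.

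Put $\bar X^{[j]}=(X_c^{[j]},X_*^{[j]})\in\mathbb R^N$. Let $\Omega$ consist of $\Lambda$ and all the cosets $\bar X^{[j]}\bmod\Lambda$. Given $\Omega$, the inputs are independent, and each common part is the projection to $\mathbb R^n$ of a point in a known coset of $\Lambda$.

We use $\Omega$ as a time-sharing variable and code randomly over many blocks of length $n$. Each user then achieves $\frac1nI(X^{[k]};Y^{[k]}|\Omega)$ under the average power constraint. A density on $\mathbb R^N/\Lambda$ has differential entropy at most $\log v$, so
\begin{equation}\label{source}
H(\bar X^{[k]}|\Omega)\geq\log\frac{(2\pi e)^{N/2}P_c^{n/2}}v=n\big(U-\Delta+\tfrac12\log\mu\big).
\end{equation}

\subsection{Receive Scheme}
Fix a receiver and drop its index. Let $\bar S=(S_c,S_*)$ be the sum of the vectors $\bar X^{[j]}$ of the other users. Its coset is determined by $\Omega$. The output is $\beta X_c+S_c$ plus independent Gaussian noise of variance $\beta^2/m+2=\tau+1$, which includes all private parts.

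\begin{lemma}\label{decode}
As $n\to\infty$, we have $H(\bar X,\bar S|Y,\Omega)=O(\sqrt n)$.
\end{lemma}
\begin{IEEEproof}
Let $G=(\bar X,\bar S)-\E[(\bar X,\bar S)|Y]$, where the expectation is not conditioned on $\Omega$. This Gaussian vector in $\mathbb R^N\times\mathbb R^N$ is independent of $\Lambda$. Denote its density by $f$. Its $N$ coordinate pairs are independent. On each of the first $n$ pairs, the inverse covariance is the quadratic form
\[
Q(u,w)=\frac{u^2}{P_c}+\frac{w^2}{mP_c}+\frac{(\beta u+w)^2}{\tau+1}.
\]
On each of the remaining $n'$ pairs it is $Q_*(u,w)=u^2+w^2/m$. Since $\mu<1$,
\begin{equation}\label{forms}
Q(a,-b)\geq\frac\mu{P_c}4^{\lambda(a,b)},\quad
\det Q\geq\Big(\frac\mu{P_c}\Big)^2\INR,\quad
Q_*(a,-b)=4^{\eta(a,b)},\quad \det Q_*=\frac1m .
\end{equation}

The pair $(Y,\Omega)$ determines $G\bmod\Lambda^2$. By Jensen's inequality,
\begin{equation}\label{jensen}
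H(\bar X,\bar S|Y,\Omega)\leq H(G|\Lambda,G\bmod\Lambda^2)\leq\E_G\log\E_\Lambda\sum_{z\in\Lambda^2}\frac{f(G+z)}{f(G)} .
\end{equation}
After whitening, $G$ consists of standard Gaussian matrices $G_1,G_2$ of sizes $n\times2$ and $n'\times2$. Using operator norms, set
\[
\xi=\|G_1^TG_1-nI_2\|+\|G_2^TG_2-n'I_2\| .
\]
Then $\E\xi=O(\sqrt n)$. In whitened coordinates, the integral of $f(G+z)/f(G)$ over a subspace of dimension $r$ is $(2\pi)^{r/2}e^{|\Pi G|^2/2}$, where $\Pi$ is the orthogonal projection onto that subspace.

The term $z=0$ contributes $1$ to the sum in (\ref{jensen}). We divide the other terms $z=(u,w)$ into two classes.

\emph{Linearly independent $u,w$.} Here we integrate over the whole space, and $|\Pi G|^2\leq2N+2\xi$. By (\ref{mean}) and (\ref{forms}), the expected contribution is at most
\[
e^\xi v^{-2}(2\pi e)^N(\det Q)^{-n/2}(\det Q_*)^{-n'/2}\leq e^\xi\,2^{-2n\Delta}m^{n'/2}\leq e^\xi\sqrt m .
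\]

\emph{Linearly dependent $u,w$.} Now $z=(ay,-by)$, where $y\in\Lambda\setminus\{0\}$ and the coprime pair $(a,b)$ is unique up to sign. For a fixed pair we integrate over a subspace of dimension $N$, and $|\Pi G|^2\leq N+\xi$. The expected contribution is at most
\[
e^\xi v^{-1}(2\pi e)^{N/2}Q(a,-b)^{-n/2}Q_*(a,-b)^{-n'/2}\leq e^\xi\sqrt m\;s_{a,b}^{\,n},
\]
where $s_{a,b}=2^{U-\Delta-\lambda(a,b)-\theta\eta(a,b)}$. The factor $\sqrt m$ accounts for the rounding of $\theta n$.

Lemma \ref{pairs} gives $s_{a,b}\leq1$, so $\sum s_{a,b}^{\,n}\leq\sum s_{a,b}^3$. The last sum is independent of $n$. It converges because $\eta$ is bounded below and $2^\lambda$ is a Euclidean norm on the plane. The right side of (\ref{jensen}) is therefore at most $O(1)+\E\xi\cdot\log e=O(\sqrt n)$.
\end{IEEEproof}

We can now evaluate the rate. Given $\Omega$, the vectors $\bar X$ and $\bar S$ are discrete and independent. Their conditional entropies are finite, by Jensen's inequality and the first identity in (\ref{mean}). The chain rule gives
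\begin{align*}
I(X;Y|\Omega)&=I(\bar X,X_p;Y|\Omega)\\
&\geq I(\bar X,\bar S;Y|\Omega)+I(X_p;Y|\bar X,\bar S,\Omega)-H(\bar S|\Omega)\\
&=H(\bar X|\Omega)-H(\bar X,\bar S|Y,\Omega)+\frac n2\log\frac{\tau+1}2 .
\end{align*}
Divide by $n$, apply (\ref{source}) and Lemma \ref{decode}, and let $n\to\infty$. Since $P_c\geq\INR/2$,
\[
C\geq U-\Delta+\frac12\log\frac{\mu(\tau+1)}2=F+\frac12\log\frac{P_c}{2\,\INR}\geq F-1 .
\]
This completes the proof of Theorem \ref{main}.

\section{Conclusion}
Formula (\ref{formula}) describes the symmetric channel inside the outage sets of earlier approximations. Near a rational gain of logarithmic height $\eta$, the scheme without extra dimensions loses $U-\lambda$ bits per user. Asymptotically, the fraction $\ell/(\ell+4\eta)$ of this loss is unavoidable, and projected lattice codes recover the rest.

The result is sharp only asymptotically. For any one small triple $(K,p,q)$, we determine the loss only up to a constant factor, so the exact degrees of freedom of three users with $g=2$, for example, remain unknown. The term $\epsilon\ell$ also weakens the outerbound when $\log K$ is much larger than $\log\INR$. It would be of interest to know whether $\gamma=2\eta/\ell$ exactly at all sufficiently large heights. This would remove the $o(1)$ from (\ref{deficit}), and give the capacity to within one bit of $F$, at those heights. Complex gains and unequal cross gains are not treated here.

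\end{document}
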